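\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newcommand{\1}{\mathbf 1}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cC}{\mathscr C}
\newcommand{\fF}{\mathscr F}
\newcommand{\mM}{\mathscr M}
\newcommand{\pP}{\mathscr P}
\newcommand{\ZZ}{\mathsf Z}
\renewcommand{\SS}{\mathsf S}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}[section]
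\newtheorem*{assumptionM}{Assumption M}

\begin{document}

\title[Stability with Capital Income Risk]{The Income Fluctuation Problem with Capital Income Risk: A Short Proof of Global Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the global stability theorem of Ma, Stachurski and Toda (2018) for optimal savings with stochastic returns. All households starting in a compact set are compared with one richer household, and their paths merge when it reaches the borrowing constraint. Existence, uniqueness and total variation convergence then follow from one inequality, and the Law of Large Numbers from Birkhoff's theorem. The argument treats {\sc iid} and Markov shocks together, and needs neither a density for earnings nor concavity of the consumption function. We also show that the accompanying geometric ergodicity theorem fails as stated, and prove a corrected version.
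\end{abstract}

\maketitle

\section{Introduction}

In the income fluctuation problem, a household that cannot borrow freely uses savings to insure itself against shocks. The problem underlies the heterogeneous agent economies of \cite{huggett} and \cite{aiyagari}. When the return on savings is also random, it can generate the heavy tails seen in wealth data \citep{bbz}. Such predictions concern the long run, so they require a stationary distribution that is unique and attracts every initial condition.

\cite{mst18}, henceforth MST, established these properties for serially correlated and mutually dependent returns and earnings, with unbounded wealth and a general exogenous state space. They single out global stability as their principal contribution, and prove it by two different methods.
\begin{itemize}
\item For Markov shocks (their theorem~4.4), they obtain a stationary distribution from the Feller property and the Krylov--Bogolubov theorem. They then use a density for earnings to verify $\psi$-irreducibility and strong aperiodicity, deduce Harris recurrence from the topological theory in chapters~6 and~18 of \cite{mt}, and apply the limit theorems in chapters~13 and~17 of that book.
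\item For {\sc iid} shocks (their theorems~4.2--4.3), they restrict preferences so that consumption is concave in wealth, and apply the order theoretic results of \cite{ks14,ks16}.
\end{itemize}

We replace both methods with one elementary argument. Optimal savings increase with wealth, so households exposed to the same shocks keep their ranking. When the richest saves nothing, none of them saves, and their paths coincide afterwards. The Euler equation forces this event to have positive probability. Hence a fixed fraction of any discrepancy between two distributions cancels, provided the discrepancy lies in a compact set, and a first moment bound keeps almost all of it there. The distributions of the state therefore form a Cauchy sequence whose limit does not depend on the starting point.

This proof has no separate existence step, and no verification of irreducibility, aperiodicity or recurrence. It quotes no convergence theorem for Markov chains and no lemma of MST. It also gives more. In the Markov case the assumption on the density of earnings disappears. In the {\sc iid} case the concavity restriction disappears, weak convergence improves to total variation convergence, and the Law of Large Numbers extends to all integrable functions.

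MST also state a geometric rate of convergence (their theorem~4.5). That statement is false without a further condition on the exogenous state. We give a counterexample, and obtain the rate under a condition that is automatic when the exogenous state space is compact.

Turning to related work, the published version of MST \citep{mst20} adds stochastic discounting and tail results, which we do not treat. It takes the exogenous state space to be finite, but still restricts the distribution of earnings and argues through irreducibility. It also proves that savings are monotone in wealth. That the constraint binds with positive probability is well known (see \citealp{acikgoz}, and lemma~7.5 of MST), and the linear lower bound on consumption is proposition~4.1 of MST. We reuse the Euler equation estimates behind these two facts, organized as a single maximum principle.

The closest precedent for our comparison of households is section~5 of \cite{kms26}, where paths coalesce at the borrowing constraint in a model with {\sc iid} shocks and a compact state space. \cite{fstw} use monotonicity in wealth alone, with regenerative shocks and wealth in a bounded interval. \cite{msw26} exploit the binding constraint with risk-sensitive preferences, a safe asset and finitely many shocks. Controlling all paths through extreme ones is also the device of \cite{pw}. In our setting there is no greatest state, and the exogenous process need not have an atom or respect any order. We get around this by minorizing the law of the whole shock sequence, one compact set at a time.

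The principle that tightness and local minorization imply convergence is also known. See theorem~3.4 of \cite{gr}, which rests on a representation by random maps. We derive it directly from Doeblin's cancellation of common mass, which \cite{forre} uses in a related way. The passage to the Law of Large Numbers is standard, and the geometric rate follows the method of \cite{hm}.

Section~\ref{s:setup} describes the model, and section~\ref{s:opt} recalls the optimal policy. Section~\ref{s:stab} states the stability results, which section~\ref{s:app} applies to finite-state shocks. Appendix~A constructs the optimal policy, so that the paper is self-contained. The proof of global stability occupies sections~\ref{ss:pf_prop}--\ref{ss:pf_main} of appendix~B and can be read first.

\section{Set up}
\label{s:setup}

\subsection{Preliminaries}

Let $\pP(\SS)$ denote the Borel probability measures on a separable metric space $\SS$. A finite signed measure $\sigma$ has Jordan decomposition $\sigma = \sigma^+ - \sigma^-$ and total variation norm $\|\sigma\| := \sigma^+(\SS) + \sigma^-(\SS)$. Under this norm $\pP(\SS)$ is complete. For $V \geq 1$ we put $\|\sigma\|_V := \int V \diff(\sigma^+ + \sigma^-)$.

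A stochastic kernel $Q$ acts on measures by $(\sigma Q)(A) := \int Q(x,A)\,\sigma(\diff x)$, and $\|\sigma Q\| \leq \|\sigma\|$. A distribution $\psi$ is \emph{stationary} if $\psi Q = \psi$. The kernel is \emph{Feller} if $x \mapsto Q(x,\cdot)$ is weakly continuous. It is \emph{bounded in probability} if, for each $x$ and $\epsilon > 0$, some compact $K$ satisfies $Q^t(x,K) \geq 1-\epsilon$ for all $t \geq 0$. The words increasing and decreasing are meant in the weak sense.

\subsection{The income fluctuation problem}

Given $\beta \in [0,1)$ and an initial state $(a_0,z_0)$, the household maximizes $\EE \sum_{t \geq 0} \beta^t u(c_t)$ subject to
\begin{equation}
\label{eq:budget}
    a_{t+1} = R_{t+1}(a_t - c_t) + Y_{t+1}, \qquad 0 \leq c_t \leq a_t .
\end{equation}
Returns and earnings are $R_t = R(z_t,\zeta_t)$ and $Y_t = Y(z_t,\eta_t)$, with $R$ and $Y$ real-valued, nonnegative and measurable. The exogenous state $\{z_t\}$ is a Markov chain with Feller kernel $P$ on a Borel set $\ZZ \subset \RR^d$. The pairs $(\zeta_t,\eta_t)$ are {\sc iid} and independent of $\{z_t\}$ and $a_0$. The two components of a pair may be dependent.

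\begin{assumption}
\label{a:u}
On $(0,\infty)$ the function $u$ is twice differentiable, with $u' > 0 > u''$, $u'(0+) = \infty$ and $u'(\infty) = 0$. We set $u(0) := u(0+) \in [-\infty,\infty)$.
\end{assumption}

Numbered assumptions carry the same numbers here as in MST.

\subsection{Further notation}

The state is $X_t := (a_t,z_t)$, with typical value $x = (a,z)$. Let $\SS := [0,\infty) \times \ZZ$ and $\SS_0 := (0,\infty) \times \ZZ$. Subscripts on $\PP$ and $\EE$ indicate the initial condition, hats indicate next period values, and $\fF_t$ is generated by $X_0$ and the shocks up to date $t$. Finally,
\begin{equation*}
    G_0 := 1 \quad \text{and} \quad G_t := \sup_{z \in \ZZ} \EE_z R_1 \cdots R_t .
\end{equation*}

\section{Optimality Results}
\label{s:opt}

This section identifies the policy whose dynamics we study. The conditions and the conclusion are those of MST.

\begin{assumption}
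\label{a:theta}
$\theta := \beta^n G_n < 1$ for some $n \in \NN$.
\end{assumption}

\begin{assumption}
\label{a:Ysum}
$\sum_{t \geq 1} \beta^t \EE_z Y_t < \infty$ for each $z \in \ZZ$.
\end{assumption}

\begin{assumption}
\label{a:mom}
$\EE_z \hat R$, $\EE_z u'(\hat Y)$ and $\EE_z \hat R u'(\hat Y)$ are bounded in $z$.
\end{assumption}

\begin{assumption}
\label{a:cont}
$R(z,\zeta)$, $Y(z,\eta)$, $\EE_z \hat R$ and $\EE_z \hat R u'(\hat Y)$ are continuous in $z$.
\end{assumption}

By assumption~\ref{a:mom}, $Y_t > 0$ almost surely and $G_1 < \infty$. The Markov property gives $G_{t+j} \leq G_t G_j$, so for every $\lambda \geq 0$,
\begin{equation}
\label{eq:sum}
    \lambda^n G_n < 1 \text{ for some } n \in \NN
    \quad \Longrightarrow \quad
    \sum_{t \geq 0} \lambda^t G_t < \infty .
\end{equation}

Let $\cC$ consist of the continuous $c \colon \SS_0 \to \RR$ that are increasing in $a$ and satisfy $0 < c(a,z) \leq a$ and $L_c := \sup_{a,z} [u'(c(a,z)) - u'(a)] < \infty$. We give $\cC$ the metric $\rho(c,d) := \sup |u' \circ c - u' \circ d|$ of \cite{ls}. Under $c \in \cC$, the marginal value of saving $r \geq 0$ is
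\begin{equation*}
    g_c(r,z) := \beta\, \EE_z \hat R\, (u' \circ c)(\hat R r + \hat Y, \hat z).
\end{equation*}
This function is decreasing in $r$. It is also bounded, because the integrand is at most $\hat R\,[u'(\hat Y) + L_c]$. The \emph{Coleman operator} assigns to $c$ the function $Tc$ whose value at $(a,z)$ is the solution $\xi \in (0,a]$ of
\begin{equation}
\label{eq:T}
    u'(\xi) = \max \{ g_c(a - \xi, z),\, u'(a) \}.
\end{equation}

\begin{theorem}[MST, theorem~3.2]
\label{t:opt}
Under assumptions~\ref{a:u} and \ref{a:theta}--\ref{a:cont}, $(\cC,\rho)$ is complete, $T$ maps $\cC$ into itself, and $T^n$ is a contraction of modulus $\theta$. The unique fixed point $c^*$ of $T$ is the unique optimal policy.
\end{theorem}

\section{Stochastic Stability}
\label{s:stab}

The assumptions of theorem~\ref{t:opt} are in force from now on. Set $c^*(0,z) := 0$, and let $Q$ be the kernel of $\{X_t\}$ on $\SS$ when $c_t = c^*(X_t)$. Write
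\begin{equation*}
    s(x) := a - c^*(x), \qquad v := u' \circ c^*, \qquad g := g_{c^*} .
\end{equation*}
The fixed point equation $Tc^* = c^*$ gives the Euler condition: for $x = (a,z) \in \SS_0$,
\begin{equation}
\label{eq:euler}
    v(x) \geq g(s(x),z) = \beta\, \EE_x R_1 v(X_1),
    \quad \text{with equality if } s(x) > 0 .
\end{equation}
We use nothing about $c^*$ beyond \eqref{eq:T}, \eqref{eq:euler} and membership in $\cC$.

\subsection{Properties of optimal savings}
\label{ss:prop}

The following conditions prevent the state from escaping to infinity.

\begin{assumption}
\label{a:alpha}
For some $\alpha \in (0,1)$,
\begin{enumerate}
\item $\beta\, \EE_z \hat R\, u'[\hat R(1-\alpha)a + \alpha \hat Y] \leq u'(a)$ on $\SS_0$,\footnote{MST state this without the term $\alpha \hat Y$, and mention the present, weaker, form in a footnote.} and
\item $(1-\alpha)^n G_n < 1$ for some $n \in \NN$.
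\end{enumerate}
\end{assumption}

\begin{assumption}
\label{a:Y}
$\sup_{t \geq 1} \EE_z Y_t < \infty$ for each $z \in \ZZ$.
\end{assumption}

\begin{assumption}
\label{a:P}
$P$ is bounded in probability.
\end{assumption}

Call $D \subset \SS$ a \emph{box} if $D = [0,b] \times K$ with $0 \leq b < \infty$ and $K \subset \ZZ$ nonempty and compact.

\begin{proposition}
\label{p:sav}
If assumptions~\ref{a:alpha}--\ref{a:P} hold, then
\begin{enumerate}
\item $s(a,z)$ is increasing in $a$,
\item $\PP_x\{ s(X_t) = 0 \text{ for some } t \geq 0 \} > 0$ for all $x \in \SS$,
\item $c^*(a,z) \geq \alpha a$ on $\SS$, and
\item for each $x \in \SS$ and $\epsilon > 0$, some box $D$ satisfies $Q^t(x,D) \geq 1-\epsilon$ for all $t \geq 0$.
\end{enumerate}
\end{proposition}

\subsection{Global stability}
\label{ss:main}

Our only mixing condition concerns the exogenous state.

\begin{assumptionM}
For each nonempty compact $K \subset \ZZ$, there is a nonzero measure $\varphi$ such that $P(z,\cdot) \geq \varphi$ for all $z \in K$.
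\end{assumptionM}

The key step is that the borrowing constraint passes this property on to wealth.

\begin{proposition}
\label{p:minor}
If assumptions~\ref{a:alpha}--\ref{a:P} and \textup{M} hold, then for each box $D$ there are $k \in \NN$ and a nonzero measure $\nu$ such that $Q^k(x,\cdot) \geq \nu$ for all $x \in D$.
\end{proposition}

Here is the main result.

\begin{theorem}
\label{t:main}
If assumptions~\ref{a:u}, \ref{a:theta}--\ref{a:cont}, \ref{a:alpha}--\ref{a:P} and \textup{M} hold, then $Q$ has a unique stationary distribution $\psi^*$. Moreover, for every $\mu \in \pP(\SS)$,
\begin{enumerate}
\item $\|\mu Q^t - \psi^*\| \to 0$ as $t \to \infty$, and
\item for every measurable $h \colon \SS \to \RR$ with $\int |h| \diff \psi^* < \infty$,
\begin{equation*}
    \PP_\mu \left\{ \lim_{N \to \infty} \frac1N \sum_{t=1}^N h(X_t) = \int h \diff \psi^* \right\} = 1 .
\end{equation*}
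\end{enumerate}
\end{theorem}

Both cases studied by MST are instances of this theorem.

\subsubsection{Case I: {\sc iid} exogenous state}

The next result contains theorems~4.2--4.3 of MST, without their concavity assumption~4.4.

\begin{corollary}
\label{c:iid}
Let $\{z_t\}$ be {\sc iid} and let assumptions~\ref{a:alpha}--\ref{a:Y} hold. Then the conclusions of theorem~\ref{t:main} hold for $\{X_t\}$, and also for $\{a_t\}$, which is itself a Markov chain. In addition, from any initial distribution, the empirical distribution of $a_1,\dots,a_N$ almost surely converges weakly to the stationary distribution of wealth.
\end{corollary}

\subsubsection{Case II: Markov exogenous state}

Assumption~4.5 of MST requires that $P(z,\diff z') = p(z' \mid z)\,\vartheta(\diff z')$ for some measure $\vartheta$, and that
\begin{enumerate}
\item[(a)] some compact set $C$ with nonempty interior lies in the support of $\vartheta$,
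\item[(b)] $p(z' \mid z)$ is continuous in $z$, and positive whenever $z' \in C$, and
\item[(c)] given $z_t$, earnings have a density, which is positive on a fixed interval $(0,\delta_Y)$ whenever $z_t \in C$.
\end{enumerate}
Their theorem~4.4 is the following statement with (c) as an additional hypothesis.\footnote{The factor $1/N$ is missing from the Law of Large Numbers as printed there.}

\begin{corollary}
\label{c:markov}
If assumptions~\ref{a:alpha}--\ref{a:P} and conditions \textup{(a)--(b)} hold, then so do the conclusions of theorem~\ref{t:main}.
\end{corollary}

\subsection{Geometric ergodicity}
\label{ss:geo}

Fix $m > 0$ and let $V(a,z) := 1 + a + m\, \EE_z Y_1$. The kernel $Q$ is \emph{$V$-geometrically ergodic} if $\int V \diff \psi^* < \infty$ and there are $M < \infty$ and $\lambda \in (0,1)$ with
\begin{equation}
\label{eq:geo}
    \|Q^t(x,\cdot) - \psi^*\|_V \leq M \lambda^t\, V(x) \qquad (x \in \SS,\ t \geq 0).
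\end{equation}
This is equivalent to the summed form used by MST. Their theorem~4.5 asserts \eqref{eq:geo} under the hypotheses of their theorem~4.4 and four more: the concavity assumption, independence of $\zeta_t$ and $\eta_t$, a density for returns that is positive near zero, and
\begin{equation}
\label{eq:Ydrift}
    \EE_z Y_2 \leq q\, \EE_z Y_1 + q' \quad \text{on } \ZZ,
    \text{ for some } q \in [0,1) \text{ and } q' \in \RR_+ .
\end{equation}
These conditions do not control how quickly $\{z_t\}$ forgets its initial value.

\begin{example}
\label{ex:counter}
Let $\ZZ = \RR$ and $z_{t+1} = z_t/2 + e_{t+1}$, with $\{e_t\}$ {\sc iid} standard normal. Let $R_t = \zeta_t$ be uniform on $(0,1)$, let $Y_t = \eta_t$ be lognormal and independent of $\zeta_t$, and take $u = \log$ and $\beta = \alpha = 1/2$. Assumptions~\ref{a:theta} and \ref{a:alpha} hold with $n=1$, conditions (a)--(c) hold with $C = [0,1]$, and \eqref{eq:Ydrift} holds with $q = 0$. The concavity assumption asks that $1/g_c(\cdot,z)$ be concave whenever $c$ is concave in wealth. This is true because a weighted harmonic mean of positive concave functions is concave. The other hypotheses are immediate.

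Here $V(0,z)$ is constant. Hence \eqref{eq:geo} would give $\sup_z \|P^t(z,\cdot) - \pi\| \to 0$, where $\pi$ is the $z$-marginal of $\psi^*$. But for $t \geq 1$ the law $P^t(z,\cdot)$ is normal with mean $2^{-t}z$ and variance below $4/3$. Letting $z \to \infty$ shows that the supremum equals $2$ for every $t$.\footnote{The drift argument in lemma~7.10 of MST takes $V > d$ outside a set $[0,d] \times \{z_0\}$. This can fail at points with $z \neq z_0$. The example does not apply to \cite{mst20}, where $\ZZ$ is finite.}
\end{example}

One added condition repairs the statement. Of the four extra hypotheses above, only \eqref{eq:Ydrift} is then needed.

\begin{theorem}
\label{t:geo}
Let the assumptions of theorem~\ref{t:main} and \eqref{eq:Ydrift} hold. If each set $\{z : \EE_z Y_1 \leq b\}$, $b < \infty$, lies in a compact subset of $\ZZ$, then $Q$ is $V$-geometrically ergodic.
\end{theorem}

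\section{Applications}
\label{s:app}

Quantitative work usually takes $\ZZ$ to be finite. Assumption~M then says that $P$ has a positive column. It is enough for some power of $P$ to have one, as is the case for every irreducible aperiodic chain.

\begin{proposition}
\label{p:finite}
Let $\ZZ$ be finite and let assumptions~\ref{a:alpha}--\ref{a:Y} hold. If $\min_z P^\ell(z,\{\bar z\}) > 0$ for some $\ell \in \NN$ and $\bar z \in \ZZ$, then the conclusions of theorems~\ref{t:main} and \ref{t:geo} hold.
\end{proposition}

For example, section~5.1 of MST studies $\log Y_t = \chi_t + \eta_t$ and $\log R_t = \mu_t + \sigma_t \zeta_t$, where $z_t = (\chi_t,\mu_t,\sigma_t)$ is a finite chain. If this chain is irreducible and aperiodic, their moment and spectral radius conditions already give geometric ergodicity. The transitory shock $\eta_t$ may be discrete, bounded or absent.

\section{Appendix A: Proof of Section \ref{s:opt} Results}

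The argument is the time iteration proof of \cite{ls} and MST, in condensed form.

\begin{proof}[Proof of theorem~\ref{t:opt}]
\textbf{Step 1.} We show that $g_c$ is continuous for $c \in \cC$. Let $(r_j,z_j) \to (r,z)$. By the Feller property and Skorokhod's representation, we can choose $\hat z_j \sim P(z_j,\cdot)$ converging almost surely to $\hat z \sim P(z,\cdot)$. Take one independent pair $(\zeta,\eta)$, and put $\hat R_j := R(\hat z_j,\zeta)$ and $\hat Y_j := Y(\hat z_j,\eta)$. The integrands defining $g_c(r_j,z_j)$ converge almost surely to the one defining $g_c(r,z)$. They are dominated by $\hat R_j[u'(\hat Y_j) + L_c]$. By assumption~\ref{a:cont}, these bounds converge almost surely to $\hat R[u'(\hat Y) + L_c]$, and their means converge to its mean. The generalized dominated convergence theorem gives $g_c(r_j,z_j) \to g_c(r,z)$.

\textbf{Step 2.} We show that $Tc \in \cC$. As $\xi$ runs through $(0,a]$, the left side of \eqref{eq:T} falls continuously and strictly from $\infty$ to $u'(a)$. The right side is continuous, increasing, bounded and at least $u'(a)$. So there is exactly one solution, and
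\begin{equation*}
    u'(a) \leq u'(Tc(a,z)) \leq u'(a) + \sup g_c .
\end{equation*}
If $x_j \to x$ in $\SS_0$, this bound confines $Tc(x_j)$ to a compact subset of $(0,\infty)$. Every limit point solves \eqref{eq:T} at $x$, so $Tc$ is continuous. If $a < a'$ and $\xi := Tc(a,z) > \xi' := Tc(a',z)$, then $a - \xi < a' - \xi'$, and \eqref{eq:T} gives the contradiction $u'(\xi) \geq u'(\xi')$. So $Tc$ is increasing in $a$.

\textbf{Step 3.} We prove the contraction property. Let $c,d \in \cC$, and suppose without loss of generality that $\xi := Tc(a,z) \leq \xi' := Td(a,z)$. Since $g_d$ is decreasing in savings, $u'(\xi') \geq \max\{g_d(a-\xi,z), u'(a)\}$. Hence
\begin{equation*}
    0 \leq u'(\xi) - u'(\xi') \leq |g_c(a-\xi,z) - g_d(a-\xi,z)| .
\end{equation*}
Induction and the Markov property now give
\begin{equation*}
    |u' \circ T^t c - u' \circ T^t d|(a,z) \leq \rho(c,d)\, \beta^t\, \EE_z R_1 \cdots R_t ,
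\end{equation*}
so $T^n$ has modulus $\theta$. The map $c \mapsto u' \circ c - u'$ is an isometry from $\cC$ onto the set of bounded continuous $f \geq 0$ for which $u'(a) + f(a,z)$ is decreasing in $a$. That set is nonempty and closed in the supremum norm. Thus $\cC$ is complete and $T$ has a unique fixed point $c^*$.

\textbf{Step 4.} We verify optimality. The case $\beta = 0$ is trivial, so let $\beta > 0$. Fix $x \in \SS_0$. Let $(a_t,c_t,s_t)$ be wealth, consumption and savings under $c^*$, and let $(\tilde a_t,\tilde c_t,\tilde s_t)$ be those under any feasible policy. Iterating \eqref{eq:budget},
\begin{equation*}
    \EE_x \tilde a_t \leq G_t a + \sum_{j=1}^t G_{t-j}\, \EE_z Y_j ,
\end{equation*}
so $\sum_t \beta^t \EE_x \tilde a_t < \infty$ by \eqref{eq:sum} and assumption~\ref{a:Ysum}. Concavity gives $u(1) - u'(y) \leq u(y) \leq u(1) + u'(1)y$ for $y>0$, and $u'(c_t) \leq u'(Y_t) + L_{c^*}$ for $t \geq 1$. Hence every lifetime value is well defined in $[-\infty,\infty)$, and that of $c^*$ is finite. Put $p_t := \beta^t u'(c_t)$. The variables $p_t \tilde a_t$ and $p_t a_t$ are integrable, by assumption~\ref{a:mom} and the bound $y u'(y) \leq u'(y) + u'(1) y$.

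Let $\Delta_t := s_t - \tilde s_t$. Then $\tilde c_0 - c_0 = \Delta_0$, and $\tilde c_t - c_t = \Delta_t - R_t \Delta_{t-1}$ for $t \geq 1$. Since $\Delta_t \leq 0$ when $s_t = 0$, condition \eqref{eq:euler} gives $p_t \Delta_t \leq \EE_x[p_{t+1} R_{t+1} \mid \fF_t]\, \Delta_t$. Therefore
\begin{equation*}
    \EE_x \sum_{t=0}^N \beta^t [u(\tilde c_t) - u(c_t)]
    \leq \EE_x \sum_{t=0}^N p_t (\tilde c_t - c_t)
    \leq \EE_x p_N s_N
    \leq (\sup g)\, \beta^N \EE_x a_N \to 0 .
\end{equation*}
So $c^*$ is optimal. If $\tilde c_0 \neq c_0$, strict concavity leaves a fixed positive gap in the first inequality. This proves uniqueness.
\end{proof}

\section{Appendix B: Proof of Section \ref{s:stab} and \ref{s:app} Results}

\subsection{Proof of section \ref{ss:prop} results}
\label{ss:pf_prop}

We use the following maximum principle twice.

\begin{lemma}
\label{l:max}
Let $f \colon \SS_0 \to \RR_+$ be bounded and measurable. If $f(x) \leq \beta\, \EE_x R_1 f(X_1)$ whenever $f(x) > 0$, then $f = 0$.
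\end{lemma}

\begin{proof}
The inequality is trivial where $f = 0$, so it holds everywhere. Iterating it gives $f(x) \leq \beta^t \EE_x R_1 \cdots R_t f(X_t) \leq \beta^t G_t \sup f$, which tends to zero by \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of proposition~\ref{p:sav}]
(1) Suppose that $a < a'$ and $s(a,z) > s(a',z)$. Then $s(a,z) > 0$, so by \eqref{eq:euler},
\begin{equation*}
    v(a,z) = g(s(a,z),z) \leq g(s(a',z),z) \leq v(a',z).
\end{equation*}
Thus $c^*(a,z) \geq c^*(a',z)$. Adding savings to consumption gives $a > a'$, a contradiction.

(2) The claim is trivial when $a = 0$. Let $U$ be the set of $x \in \SS_0$ at which it fails, and let $f := v \1_U$. If $x \in U$, then $s(x) > 0$ and, by the Markov property, $X_1 \in U$ almost surely. So \eqref{eq:euler} reads $f(x) = g(s(x),z) = \beta\, \EE_x R_1 f(X_1)$ on $U$. Since $g$ is bounded, lemma~\ref{l:max} gives $f = 0$. As $v > 0$, the set $U$ is empty.

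(3) Again we may take $a > 0$. Let $f(x) := \max\{v(x) - u'(\alpha a), 0\}$, which is at most $L_{c^*}$. If $f(x) > 0$, then $s(x) > (1-\alpha)a$. Hence \eqref{eq:euler} holds with equality, and $\alpha a_1 \geq R_1(1-\alpha)\alpha a + \alpha Y_1$. Using assumption~\ref{a:alpha}-(1) at $(\alpha a, z)$, we get
\begin{equation*}
    v(x) \leq \beta\, \EE_x R_1 [u'(\alpha a_1) + f(X_1)]
         \leq u'(\alpha a) + \beta\, \EE_x R_1 f(X_1).
\end{equation*}
Lemma~\ref{l:max} gives $f = 0$, which is the claim.

(4) By (3), $a_{t+1} \leq (1-\alpha) R_{t+1} a_t + Y_{t+1}$. Iterate, and condition on $\fF_j$ in the term containing $Y_j$. With $\gamma_t := (1-\alpha)^t G_t$, this yields
\begin{equation}
\label{eq:mean}
    \EE_x a_t \leq \gamma_t a + \sum_{j=1}^t \gamma_{t-j}\, \EE_z Y_j .
\end{equation}
By \eqref{eq:sum} and assumption~\ref{a:Y}, the right side is bounded in $t$. Markov's inequality provides $b$ with $\sup_t \PP_x\{a_t > b\} \leq \epsilon/2$. Assumption~\ref{a:P} provides a compact $K$ with $\sup_t \PP_x\{z_t \notin K\} \leq \epsilon/2$. Take $D = [0,b] \times K$.
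\end{proof}

\subsection{Proof of section \ref{ss:main} results}
\label{ss:pf_main}

\begin{proof}[Proof of proposition~\ref{p:minor}]
Let $D = [0,b] \times K$, and take $\varphi$ from assumption~M. Let $\Lambda_y$ be the law of the shock sequence $\omega := (z_t,\zeta_t,\eta_t)_{t \geq 1}$ given $z_1 = y$. For every $z \in K$, the law of $\omega$ given $z_0 = z$ satisfies
\begin{equation}
\label{eq:Lambda}
    \int \Lambda_y\, P(z,\diff y) \geq \int \Lambda_y\, \varphi(\diff y) =: \Lambda .
\end{equation}
For $r \in [0,b]$ and $t \geq 1$, let $X_t^r$ be the state of a household that saves $r$ at date zero and follows $c^*$ afterwards. It is a function of $r$ and $\omega$ alone. By proposition~\ref{p:sav}-(1) and induction, $s(X_t^r) \leq s(X_t^b)$ for all $t \geq 1$.

Under each $\Lambda_y$, the process $\{X_t^b\}_{t \geq 1}$ is Markov with kernel $Q$. By proposition~\ref{p:sav}-(2), the union over $t \geq 1$ of the events $H_t := \{s(X_t^b) = 0\}$ has positive $\Lambda$-measure. Fix a date $t$ with $\Lambda(H_t) > 0$. On $H_t$ none of the households saves at date $t$, so $X_{t+1}^r = X_{t+1}^b$ for all $r \in [0,b]$.

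Now let $x = (a,z) \in D$ and $r := s(x) \leq b$. By \eqref{eq:Lambda}, for every Borel set $A$,
\begin{equation*}
    Q^{t+1}(x,A) \geq \Lambda\{X_{t+1}^r \in A\}
    \geq \Lambda\bigl(H_t \cap \{X_{t+1}^b \in A\}\bigr) =: \nu(A).
\end{equation*}
The measure $\nu$ does not depend on $x$, and its mass is $\Lambda(H_t) > 0$.
\end{proof}

Let $D$, $k$ and $\nu$ be as in proposition~\ref{p:minor}, and put $\delta := \nu(\SS) \in (0,1]$. For any finite signed measure $\sigma$ and $\epsilon > 0$,
\begin{equation}
\label{eq:cancel}
    \sigma^+(D) \geq \epsilon \text{ and } \sigma^-(D) \geq \epsilon
    \quad \Longrightarrow \quad
    \|\sigma Q^k\| \leq \|\sigma\| - 2\epsilon\delta .
\end{equation}
Indeed, $\sigma Q^k$ is then the difference of the nonnegative measures $\sigma^{\pm} Q^k - \epsilon\nu$, whose masses add up to $\|\sigma\| - 2\epsilon\delta$.

\begin{proof}[Proof of theorem~\ref{t:main}]
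(1) Fix $x, x' \in \SS$ and $\epsilon > 0$, and let
\begin{equation*}
    \mM := \{ Q^j(x,\cdot),\, Q^j(x',\cdot) : j \geq 0 \}.
\end{equation*}
Any two boxes lie in a third. So proposition~\ref{p:sav}-(4) gives a box $D$ outside which every member of $\mM$ has mass at most $\epsilon$. Take $k$ and $\delta$ for this box.

For $\mu,\mu' \in \mM$, let $\sigma_t := \mu Q^t - \mu' Q^t$. Each of $\sigma_t^+$ and $\sigma_t^-$ has mass $\|\sigma_t\|/2$. Each puts at most $\epsilon$ outside $D$, since $\sigma_t^+ \leq \mu Q^t \in \mM$ and $\sigma_t^- \leq \mu' Q^t \in \mM$. By \eqref{eq:cancel},
\begin{equation*}
    \|\sigma_t\| \geq 4\epsilon \quad \Longrightarrow \quad \|\sigma_{t+k}\| \leq \|\sigma_t\| - 2\epsilon\delta .
\end{equation*}
Since $\|\sigma_t\|$ is decreasing and at most $2$, it follows that
\begin{equation*}
    \|\mu Q^t - \mu' Q^t\| < 4\epsilon
    \quad \text{for all } \mu,\mu' \in \mM \text{ and } t \geq k \lceil 1/(\epsilon\delta) \rceil .
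\end{equation*}
Take $\mu = Q^0(x,\cdot)$. The choices $\mu' = Q^j(x,\cdot)$, $j \geq 0$, show that $\{Q^t(x,\cdot)\}$ is Cauchy, so it has a limit $\psi^* \in \pP(\SS)$. The choice $\mu' = Q^0(x',\cdot)$ shows that the limit does not depend on $x$. Because $Q$ is nonexpansive, $\psi^* Q = \psi^*$. For any $\mu \in \pP(\SS)$, dominated convergence gives
\begin{equation*}
    \|\mu Q^t - \psi^*\| \leq \int \|Q^t(x,\cdot) - \psi^*\|\, \mu(\diff x) \to 0 .
\end{equation*}
Applied to a stationary $\mu$, this also proves uniqueness.

(2) Let $A$ be a measurable set of paths that is invariant under the time shift. For every $\mu \in \pP(\SS)$, the Markov property and (1) give
\begin{equation}
\label{eq:inv}
    \PP_\mu(A) = \int \PP_x(A)\, (\mu Q^t)(\diff x) \to \PP_{\psi^*}(A),
    \quad \text{so} \quad \PP_\mu(A) = \PP_{\psi^*}(A).
\end{equation}
In particular, $\PP_{\psi^*}(A \mid X_0,\dots,X_t) = \PP_{X_t}(A)$ is constant. Thus, under $\PP_{\psi^*}$, the event $A$ is independent of $(X_0,\dots,X_t)$ for every $t$. It is therefore independent of itself, and has probability zero or one.

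Birkhoff's theorem states that, for a stationary sequence whose invariant events all have probability zero or one, the time averages of an integrable function converge almost surely to its mean. So the event in (2) has probability one under $\PP_{\psi^*}$. That event is itself invariant, so by \eqref{eq:inv} it has probability one under every $\PP_\mu$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{c:iid}]
Assumption~M holds with $\varphi$ the common law of the $z_t$. Assumption~\ref{a:P} holds because a probability measure on a Borel subset of $\RR^d$ is tight. So theorem~\ref{t:main} applies. Since $g$ does not depend on $z$, neither does the unique solution $c^*(a,z)$ of \eqref{eq:T}. Hence $\{a_t\}$ is Markov, and the conclusions pass to it by taking marginals. For the last claim, apply the Law of Large Numbers to $\1\{a \leq r\}$ for the countably many rational $r$. Convergence of distribution functions on a dense set implies weak convergence.
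\end{proof}

\begin{proof}[Proof of corollary~\ref{c:markov}]
Given a nonempty compact $K \subset \ZZ$, let
\begin{equation*}
    \varphi(\diff z') := \inf_{z \in K} p(z' \mid z)\, \vartheta(\diff z').
\end{equation*}
By (b), the infimum is positive on $C$. It is measurable because it can be taken over a countable dense subset of $K$. By (a), $\vartheta(C) > 0$. So $\varphi$ is nonzero and assumption~M holds.
\end{proof}

\subsection{Proof of section \ref{ss:geo} results}

We combine \eqref{eq:cancel} with the weighted norm of \cite{hm}.

\begin{proof}[Proof of theorem~\ref{t:geo}]
Iterating \eqref{eq:Ydrift} gives $\EE_z Y_j \leq q^{j-1} \EE_z Y_1 + q'/(1-q)$. Also $\EE_x V(X_t) = 1 + \EE_x a_t + m\, \EE_z Y_{t+1}$. Since $\{\gamma_t\}$, $\{q^t\}$ and their convolution are summable, \eqref{eq:mean} yields a constant $B \geq 1$ and numbers $\kappa_t \to 0$ with
\begin{equation}
\label{eq:drift}
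    \EE_x V(X_t) \leq \kappa_t V(x) + B \qquad (x \in \SS,\ t \geq 0).
\end{equation}
Truncating $V$ and letting $t \to \infty$ shows that $\int V \diff \psi^* \leq B$.

By hypothesis, some box $D$ contains $\{V \leq 16B\}$. Take $k$, $\nu$ and $\delta$ for this box. Replacing $(k,\nu)$ by $(k+j, \nu Q^j)$ leaves $\delta$ unchanged, so we may assume that $\kappa_k \leq 1/4$. Define $\|\sigma\|_* := \|\sigma\| + \delta \|\sigma\|_V/(4B)$. We claim that
\begin{equation}
\label{eq:contract}
    \|\sigma Q^k\|_* \leq (1 - \delta/4)\, \|\sigma\|_*
    \quad \text{whenever } \sigma(\SS) = 0 \text{ and } \|\sigma\|_V < \infty .
\end{equation}
Scale $\sigma \neq 0$ so that $\sigma^\pm(\SS) = 1$, and put $w := \|\sigma\|_V/(4B)$. Then $\|\sigma\|_* = 2 + \delta w$, while \eqref{eq:drift} gives
\begin{equation*}
    \|\sigma Q^k\|_* \leq \|\sigma Q^k\| + \delta(w/4 + 1/2).
\end{equation*}
If $w \geq 2$, the right side is at most $2 + \delta w/2$. If $w < 2$, Markov's inequality gives $\sigma^\pm(D) \geq 1/2$, so by \eqref{eq:cancel} the right side is at most $2 - \delta/2 + \delta w/4$. Since $\delta \leq 1$, in each case the bound is at most $(1-\delta/4)(2+\delta w)$. This proves \eqref{eq:contract}.

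Now iterate \eqref{eq:contract} from $\sigma = Q^0(x,\cdot) - \psi^*$, for which $\|\sigma\|_V \leq (1+B)V(x)$. This gives \eqref{eq:geo} along multiples of $k$. By \eqref{eq:drift}, a further $j < k$ steps multiply $\|\cdot\|_V$ by at most $\kappa_j + B$, which covers the remaining dates.
\end{proof}

\subsection{Proof of section \ref{s:app} results}

\begin{proof}[Proof of proposition~\ref{p:finite}]
For finite $\ZZ$, assumption~\ref{a:P} and the additional conditions of theorem~\ref{t:geo} are automatic. Assumption~M entered only through proposition~\ref{p:minor}, so it suffices to minorize a power of $Q$ on $[0,b] \times \ZZ$. Choose $b'$ so large that $D' := [0,b'] \times \{\bar z\}$ satisfies $\epsilon := \min_z Q^\ell((b,z),D') > 0$. Since savings increase with wealth, $Q^\ell(x,D') \geq \epsilon$ on $[0,b] \times \ZZ$. The proof of proposition~\ref{p:minor} applies to $D'$ with $\varphi = P(\bar z,\cdot)$, and gives $Q^k(x,\cdot) \geq \nu \neq 0$ on $D'$. Hence $Q^{\ell+k}(x,\cdot) \geq \epsilon\nu$ on $[0,b] \times \ZZ$.
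\end{proof}

\end{document}
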